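# Memory and mobility edge in the thermalization of two weakly coupled subsystems: an exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of coupled Bose-Hubbard trimers indicate that two weakly coupled chaotic subsystems retain a memory of their initial energy imbalance. We prove this effect, and calculate it, for *arbitrary* subsystems coupled by a banded Lorentzian random matrix. At any finite size, the envelope of an eigenstate is a product of independent factors. The infinite-time distribution follows from the ergodic distribution and one further function, the resistance of the classical diffusion. A single formula, with an explicit error bound, covers weak localization, strong localization and the crossover. It also locates the mobility edge, where the resistance equals half the entropy to be gained by thermalizing. For two trimers with $N$ particles, memory survives up to decay rates of order $1/(N\ln N)$, whereas perturbation theory fails near $1/N^2$.

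## I. Introduction

Quantum interference can arrest chaotic diffusion [1]. The usual explanation compares time scales: spreading stops once the dynamics resolves the discrete levels in the region explored [2]. Energy exchange between weakly coupled chaotic subsystems is also diffusive [3], so it may be arrested too.

**Memory of initial conditions.–** Khripkov, Vardi and Cohen studied this question for a trimer and a monomer [4], and then for two trimers [5]. For two trimers they found numerically that the saturation profile depends on the preparation, even when the coupling mixes many levels. They also observed a mobility edge. Ref. [5] gives no formula for the profile or the edge, and does not determine how the effect scales with system size.

**Related theory.–** The supersymmetric sigma model predicts that eigenfunction envelopes in a wire are exponentials of Brownian motion [6]. It also has a multiplicative structure on chains and trees [7]. The leading correction to ergodicity is known semiclassically [6,8]. These arguments are not rigorous, although the Brownian envelope has been proved for a single channel [9].

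For many channels, the following results are rigorous.

- Band matrices are delocalized [10] or localized [11] on the two sides of the predicted scale.
- The localization length of the block Anderson model is known up to small powers of the block size [12].
- The critical law of a homogeneous complex Gaussian ring has been constructed, and its eigenvector profiles have positive variance [13].

Thermalization poses a different problem. The unperturbed spectrum is prescribed by the subsystems, and transport is strongly inhomogeneous. A deterministic unperturbed part is treated in Ref. [14], but with a mean-field perturbation, which has no diffusive coordinate.

**Present results.–** We keep the subsystems exact and, following Deutsch [15], model only their coupling by a random matrix. We use the Lorentzian ensemble [16], the matrix version of Lloyd's disorder [17]. We obtain the saturation profile at finite size, with sharp constants and no assumption on the subsystem spectra. The theorems concern ensemble averages. They do not cover the particular dipolar coupling of Ref. [5], or the Gaussian ensembles of Refs. [10–13].

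**Outline.–** Section II defines the model, and Sec. III states its exact solution. Section IV derives strong localization, the crossover, weak localization and the mobility edge. The longer proofs are in the Appendices. We set $\hbar=1$. The constants $C,c$, and those implied by $O(\cdot)$, are universal.

## II. The model

### A. Subsystems and coupling

Let $H_L,H_R$ be any finite real symmetric Hamiltonians. A product eigenstate $|e\rangle$ has energy $\varepsilon_e=\varepsilon_L+\varepsilon_R$ and imbalance $x_e=\varepsilon_R-\varepsilon_L$. Divide the $x$ axis into cells $k=1,\dots,K$ of width $\delta x$, with projectors $P_k$ and dimensions $n_k$. An empty cell simply cuts the chain, so we take $n_k\ge1$. The Hamiltonian is

$$H=H_L+H_R+\Gamma^{1/2}\Big(\sum_{k=0}^KW_k\Big)\Gamma^{1/2},\qquad \Gamma=\sum_k\gamma_kP_k .\tag{1}$$

The rates $\gamma_k>0$ are arbitrary. The matrix $W_k$ acts on cells $k$ and $k+1$ together, with cells $0$ and $K+1$ empty. The $W_k$ are independent and drawn from the Lorentzian orthogonal ensemble. In dimension $n$, this ensemble $\Lambda_n$ has density proportional to $\det(1+\Sigma^2)^{-(n+1)/2}$.

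We use two known properties of $\Lambda_n$, which is the Cayley transform of the circular orthogonal ensemble [16].

**(i)** The graph $\{\psi+\mathrm i\Sigma\psi:\psi\in\mathbb R^n\}$ is a Lagrangian plane in $\mathbb C^n$. Its law is the unique one invariant under $U(n)$.

**(ii)** For fixed $A$ with $\operatorname{Im}A\le0$, and $\operatorname{Im}z>0$, one has $\mathbb E(A+\Sigma-z)^{-1}=(A-\mathrm i-z)^{-1}$.

### B. Conductance and resistance

By (ii), a product state in cell $k$ has an exact golden-rule line shape,

$$\rho_e(E)=\frac1\pi\,\frac{2\gamma_k}{(E-\varepsilon_e)^2+4\gamma_k^2}.$$

At total energy $E$, define

$$\rho_k=\sum_{e\in k}\rho_e,\qquad p_k=\frac{\rho_k}{\sum_l\rho_l},\qquad g_k=2\pi\gamma_k\rho_k,\qquad r_k=\sum_{l<k}\frac1{g_l}+\frac1{2g_k}.\tag{2}$$

Here $p_k$ is the ergodic distribution. The conductance $g_k\le n_k$ counts the product states within a line width of $E$, and $r_k$ is the accumulated resistance.

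For interpretation only, introduce the joint density of states $\tilde g(x)=\rho_k/\delta x$ and the golden-rule diffusion coefficient $D(x)=\gamma_k\delta x^2$. Then

$$dr=\frac{dx}{2\pi\,\tilde g(x)D(x)}.\tag{3}$$

## III. The saturation profile

The spectrum $\{E_\alpha\}$ of $H$ is almost surely simple. Let $w_k^\alpha=\langle\alpha|P_k|\alpha\rangle$. The infinite-time probability of passing from $|e\rangle$ to cell $j$ is $\sum_\alpha|\langle e|\alpha\rangle|^2w_j^\alpha$. Averaging over the states of a starting cell $m$, and resolving by total energy, gives

$$P(j|m)=\frac1{\rho_m}\,\mathbb E\sum_\alpha\delta(E-E_\alpha)\,w_m^\alpha w_j^\alpha\equiv\mathbb E_m[w_j].\tag{4}$$

Thus $\mathbb E_m$ samples eigenstates according to their overlap with the preparation. Memory, in the sense of Ref. [5], is a dependence of $P(j|m)$ on $m$.

**Theorem 1 (exact solution).** *Under $\mathbb E_m$, the weights have the law*

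$$w_j=\frac{p_jI_j}{\sum_lp_lI_l},\qquad I_m=1,\qquad I_j=O_\pm\,B_{m\pm1}\cdots B_{j\mp1}\,A_j\quad(j\gtrless m).\tag{5}$$

*Let $\phi$ be the normalized component of the eigenstate in cell $m$. The triple $(\phi,O_+,O_-)$ and the pairs $(A_k,B_k)$, $k\ne m$, are mutually independent. The factors $O_\pm,A_k,B_k$ are positive and have mean one. The law attached to a cell depends only on its own detunings $(\varepsilon_e-E)/\gamma_k$.*

Appendix A proves this and gives the laws explicitly. Their fluctuations are controlled by $g_k$ alone, however irregular the levels are.

**Proposition 2 (one cell).** *For every cell,*

$$a_k\equiv\mathbb E\sqrt{B_k}\le e^{-c/(1+g_k)}.\tag{6}$$

*If $g=g_k\ge1$, there is an event $\mathcal G$ on which $c\le A,B\le C$, such that*

$$\begin{aligned}&\mathbb E[1+A+B;\mathcal G^c]=O(g^{-2}),&&\mathbb E[(A-1)^2;\mathcal G]=O(g^{-1}),\\&\mathbb E[(B-1)^2;\mathcal G]=4/g+O(g^{-3/2}),&&\mathbb E[|B-1|^3;\mathcal G]=O(g^{-3/2}).\end{aligned}\tag{7}$$

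*In particular, $a_k=1-1/(2g)+O(g^{-3/2})$. In the starting cell, $O_\pm$ obey the same bounds as $A$, and $\mathbb E_m\sum_e\phi_e^4\le C/g_m$.*

The proof occupies Appendices B and C. The last bound shows that a typical eigenstate mixes at least of order $g_m$ product states. Localization at $g\gg1$ is therefore not perturbative.

## IV. Quantum localization

### A. Strong localization

**Theorem 3.** *For $j>m$, and symmetrically for $j<m$,*

$$\mathbb E\sum_\alpha\delta(E-E_\alpha)\sqrt{w_m^\alpha w_j^\alpha}=\sqrt{\rho_m\rho_j}\;\,\mathbb E\sqrt{O_+}\;\,\mathbb E\sqrt{A_j}\prod_{m<k<j}a_k .\tag{8}$$

*Moreover, $P(j|m)\le\sqrt{\rho_j/\rho_m}\prod a_k$. Every product state $e$ in cell $m$ satisfies*

$$\mathbb E\sup_t\|P_je^{-\mathrm iHt}e\|\le\int dE\,\sqrt{\rho_e\rho_j}\prod_{m<k<j}a_k(E).\tag{9}$$

*Proof.* The left side of (8) is $\rho_m\mathbb E_m\sqrt{w_j/w_m}$, which factorizes by (5). The bound on $P(j|m)$ follows from $w_j\le\sqrt{w_j/w_m}$. For (9), the norm is at most $\sum_\alpha w_m^\alpha|\phi_e^\alpha|\sqrt{w_j^\alpha/w_m^\alpha}$. Factorize again, and use $\mathbb E_m[|\phi_e|\sqrt{O_+}]\le\sqrt{\mathbb E_m\phi_e^2}=\sqrt{\rho_e/\rho_m}$. ∎

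For large conductances, the correlator (8) thus decays at the rate $1/2$ per unit resistance.

### B. Two trimers

To exclude systematic degeneracies, let the subsystems differ slightly in energy scale. We replace $\varepsilon_e$ by $\varepsilon_e+\lambda x_e$, with $\lambda$ uniform in $[-\lambda_0,\lambda_0]$. Take $\gamma_k=\gamma$, and let $\mathcal N$ be the total dimension.

**Corollary 4.** *Let $\mathcal L$ be the infinite-time probability of moving more than $\ell$ cells, with $\ell$ even. Averaged over all product states and over $\lambda$,*

$$\mathcal L\le\frac1K+C\ln K\left[\frac1\ell+\frac{\gamma\mathcal N}{\lambda_0\,\ell^3\,\delta x}\right].\tag{10}$$

*Proof.* In each direction, let $\bar g$ be the mean of $g_k$ over $\ell/2<|k-m|\le\ell$. By (6) and convexity, $\prod a_k\le e^{-c\ell/(2+2\bar g)}$.

Where $1+\bar g\le c\ell/(4\ln K)$, this product is at most $K^{-2}$. Since $\sum_{m,j}\int\sqrt{\rho_m\rho_j}\,dE\le K\mathcal N$, such terms contribute at most $1/K$. Elsewhere, bound the probability by $1\le4(1+\bar g)\ln K/(c\ell)$.

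It remains to average $\bar g$. For the pairs of states involved, $\iint\rho_e\rho_{e'}\,dE\,d\lambda=1/|x_e-x_{e'}|\le2/(\ell\,\delta x)$. The mean of $\bar g$ is therefore at most $4\pi\gamma\mathcal N/(\lambda_0\ell^2\delta x)$. ∎

Now take the trimers of Ref. [5], with unit hopping and any fixed nonlinearity. Choose $\delta x$ of order one, the scale of the classical frequencies. Then $\mathcal N=O(N^4)$ and $K=O(N)$. If $\lambda_0$ is fixed and $\ell$ is any fixed fraction of $N$,

$$\mathcal L\to0\qquad\text{whenever}\qquad\gamma N\ln N\to0 .$$

The initial imbalance is then remembered forever. No hypothesis on the trimer spectrum is needed.

Two further comparisons are estimates rather than theorems.

- Weyl counting gives $g\sim\gamma N^2$ in the bulk. Level mixing then begins at $\gamma\sim N^{-2}$, while the bulk resistance $\sim1/(\gamma N)$ becomes small only for $\gamma\gg N^{-1}$.
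- The golden rule gives $\gamma\sim v^2N^2$ for the dipolar coupling $v$ of Ref. [5]. This suggests that nonperturbative localization occupies the window $N^{-2}\ll v\ll N^{-3/2}$.

### C. The crossover

Let $\mathcal I$ be any interval of cells containing $m$. It serves to exclude cells of small conductance near the boundary of the energy shell. Let $p_*$ be the ergodic weight of the cells of $\mathcal I$ with $|r_j-r_m|\le1$. With $\beta$ a standard two-sided Brownian motion, define, for $j\in\mathcal I$,

$$P_\beta(j|m)=\mathbb E\,\frac{p_j\,e^{2\beta(r_j-r_m)-2|r_j-r_m|}}{\sum_{l\in\mathcal I}p_l\,e^{2\beta(r_l-r_m)-2|r_l-r_m|}} ,\tag{11}$$

and set $P_\beta=0$ outside $\mathcal I$.

**Theorem 5 (saturation profile).** *For all subsystems, rates and energies,*

$$\sum_j|P(j|m)-P_\beta(j|m)|\le C\eta,\qquad \eta=\sum_{k\in\mathcal I}g_k^{-3/2}+\max_{k\in\mathcal I}\frac1{g_k}+\sqrt{\frac{p(\mathcal I^c)}{p_*}}.\tag{12}$$

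The proof is in Appendix D. If $\mathcal I$ is the whole chain and the $g_k$ are of order $K$, the error is $O(K^{-1/2})$.

According to (11), the memory is monotone. Write the exponent as $2\beta(r_j)-2|r_j-r_m|$, dropping a constant. Increasing $m$ multiplies the weights by a nondecreasing, nonconstant function of $j$. Hence the mean of $x$ in $P_\beta$ increases *strictly* with $m$. The profile (11) has no interval of preparations over which it is constant.

### D. Weak localization

Let $R=\sum_{\mathcal I}1/g_k$. Normalize $p$ on $\mathcal I$, and let $\Pi(z)=p\{j:r_j>z\}$. Then, with an error $O(R^2)$ in total variation,

$$P_\beta(j|m)=p_j\Big[1+4\int dz\,\big(1_{r_j>z}-\Pi(z)\big)\big(1_{r_m>z}-\Pi(z)\big)\Big].\tag{13}$$

To prove this, let $\Phi=\sum_jf_jw_j$ with $|f_j|\le1$, and multiply all resistances by $\theta\in[0,1]$. Then $\partial_\theta\mathbb E\Phi=\mathbb E\mathcal A\Phi$. Here $\mathcal A=2\int dz\,\partial_y^2|_{y=1}$, and $y$ multiplies all intensities beyond $z$, as seen from $r_m$.

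These derivatives are bounded polynomials in normalized weights, so $|\mathcal A^2\Phi|\le CR^2$. At $\theta=0$,

$$\partial_y^2\Phi=-2\,p(\text{beyond }z)\operatorname{Cov}_p(f,1_{\text{beyond }z}).$$

Taylor's formula in $\theta$ now gives (13).

In continuum notation, the integral in (13) is the Green function of the Fokker-Planck equation with coefficient $D(x)$. With the Heisenberg time $t_H=2\pi\sum_k\rho_k$, Eq. (13) reads

$$P_{\rm sat}-P_{\rm erg}\simeq\frac4{t_H}\int_0^\infty\big(P_t^{\rm FP}-P_{\rm erg}\big)\,dt .$$

This is the form expected from Refs. [6,8], now with a controlled remainder.

To the same order, $d\langle f\rangle/dr_m=4\operatorname{Cov}_p(f,1_{r>r_m})$. For $f=|x|$ and symmetric $p$, this slope vanishes at the center. The small central plateau reported in Ref. [5] may therefore be a quadratic minimum rather than an ergodic domain.

### E. The mobility edge

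Suppose an interval $\mathcal C\subset\mathcal I$, the core, spans a resistance of at most one and has ergodic weight $1-e^{-S}\ge1/2$. Let $d=\min_{j\in\mathcal C}|r_j-r_m|$, and let $S_*=-\ln p_*$. Thus $S$ is the entropy deficit of the whole periphery, and $S_*$ is that of the neighborhood of the preparation.

**Theorem 6.** *For $0<\vartheta<1$,*

$$\begin{aligned}P(\mathcal C^c|m)&\le C\eta+Ce^{-\vartheta[S-(2+\vartheta)d]/5},\\P(\mathcal C|m)&\le C\eta+Ce^{-\vartheta[(2-\vartheta)d-S_*]/5}.\end{aligned}\tag{14}$$

*Proof.* The exponential martingale inequality gives $|2\beta(r)|\le\vartheta|r|+u$ for all $r$, except with probability $4e^{-\vartheta u/2}$. Otherwise, a set $\mathcal J\subset\mathcal I$ has weight at most $e^{2u}z$, where

$$z=\frac{\sum_{\mathcal J}p_je^{-(2-\vartheta)|r_j-r_m|}}{\sum_{\mathcal I}p_je^{-(2+\vartheta)|r_j-r_m|}}.$$

For $z<1$, choose $e^{-(2+\vartheta/2)u}=z$. Then $P_\beta(\mathcal J|m)\le5z^{\vartheta/5}$, which also holds trivially for $z\ge1$.

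For $\mathcal J=\mathcal I\setminus\mathcal C$, keep only the core in the denominator. This gives $z\le Ce^{-S+(2+\vartheta)d}$. For $\mathcal J=\mathcal C$, keep only the neighborhood of $m$. This gives $z\le Ce^{S_*-(2-\vartheta)d}$. Now apply Theorem 5. ∎

If $\eta\to0$, $S\to\infty$ and $S_*/S\to1$, the probability of ending in the core jumps from one to zero at

$$\boxed{\,d=S/2\,}\tag{15}$$

For example, suppose the ergodic weight within a distance $y$ of the boundary scales as $y^a$. Suppose the resistance from the center is $\kappa y^{-b}$, with $a,b>0$ and $\kappa\to0$. Then $S=(a/b)\ln(1/\kappa)+O(1)$ and $S_*=S+O(\ln d)$. For sufficiently fine cells, the edge is therefore sharp.

A comparison of time scales alone would put the edge at $d\sim1$. The true edge lies farther out, because the many states of the core compensate for an exponentially small amplitude to reach them. A similar competition underlies the flooding of regular islands and many-body avalanches [18].

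## V. Summary

For arbitrary subsystems with the coupling (1), memory of the initial conditions is now a theorem with a quantitative law. The saturation profile is given by (11), up to the error (12). The memory is linear in the resistance when that is small, and localization is exponential when it is large. Peripheral preparations reach the core until the resistance exceeds half their entropy deficit.

The solution relies on the invariance of the Lorentzian ensemble. The random coupling also removes mirror symmetry, and slow classical transport enters only through the rates $\gamma_k$. Whether (11) holds for a fixed dipolar coupling remains open. It can be tested without adjustable parameters, using $\tilde g(x)$ and $D(x)$.

## Appendix A: Proof of the product formula

**Reduction.–** For an eigenvector $\Psi$, put $\psi=\Gamma^{1/2}\Psi$. Let $\Delta_k$ be the diagonal matrix of detunings $(\varepsilon_e-E)/\gamma_k$. The eigenvalue equation is

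$$\Delta_k\psi_k+y_k^L+y_k^R=0,\qquad y_k^L=P_kW_{k-1}\psi,\qquad y_k^R=P_kW_k\psi .$$

Eliminating the cells to the right gives $y_k^R=\Sigma_k^R\psi_k$. Here $\Sigma_K^R=W_K$ and

$$\Sigma_k^R=W_k^{11}-W_k^{12}(W_k^{22}+Z_{k+1})^{-1}W_k^{21},\qquad Z_k=\Delta_k+\Sigma_k^R .$$

Similarly, $y_k^L=\Sigma_k^L\psi_k$. Define

$$J_k^{L,R}=\frac{|\psi_k|^2+|y_k^{L,R}|^2}{n_k},\qquad I_k=\frac{2|\psi_k|^2}{g_k},$$

$$U_k=\frac{I_k}{J_k^L},\qquad U_k'=\frac{I_k}{J_k^R},\qquad X_k=\frac{J_k^R}{J_k^L}=\frac{U_k}{U_k'} .$$

Then $w_k\propto\rho_kI_k$.

**One link.–** Fix $Z_{k+1}$, and write $n=n_k$, $n'=n_{k+1}$. Let $\mathcal M$ be the graph of $-Z_{k+1}$. A vector $\xi\in\mathbb C^n$ lies in the graph of $\Sigma_k^R$ exactly when $(\xi,T\xi)$ lies in the graph of $W_k$ for some $T\xi\in\mathcal M$. Almost surely this defines a real-linear map $T$. It sends $\psi_k+\mathrm iy_k^R$ to $\psi_{k+1}+\mathrm iy_{k+1}^L$.

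By (i), the law of $W_k$ is invariant under $U(n)\times U(n')$. The first factor acts transitively on pairs consisting of a plane and a unit vector in it. The second acts transitively on the planes $\mathcal M$, and contains all rotations of a given one. Three facts follow.

1. The law of $\Sigma_k^R$ is $\Lambda_n$, whatever $Z_{k+1}$ is.
2. Given $\Sigma_k^R$ and a unit vector $\xi$ in its graph, $T\xi$ is isotropic in $\mathcal M$.
3. The conditional law of $|T\xi|$ depends only on $n$ and $n'$.

To find this law, choose $\mathcal M=\mathrm i\mathbb R^{n'}$ and $\Sigma_k^R=W^{11}=0$. Then $T\xi$ is $\mathrm i$ times a column of $Y=W^{21}$, and

$$\det(1+W^2)=|\det(W^{22}-\mathrm i(1+YY^T))|^2 .$$

Integrating over $W^{22}$ by rescaling leaves the density $\det(1+YY^T)^{-(2n+n'+1)/2}$. Integrating out a column lowers the power in the denominator by $1/2$. A single column $y$ thus has density proportional to $(1+|y|^2)^{-(n+n'+2)/2}$. In terms of independent chi-square variables,

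$$\frac{J^L_{k+1}}{J^R_k}\overset{d}{=}\frac{n}{\chi^2_{n+2}}\cdot\frac{\chi^2_{n'}}{n'} .\tag{A1}$$

Each of the two factors has mean one.

**The starting cell.–** Let $\kappa$ run over the eigenvalues of $\Delta_m+\Sigma_m^L+\Sigma_m^R$. Their zeros in $E$ are eigenvalues of $H$. Differentiating the Schur complement gives the slope $-1/(\gamma_mw_m)$ at a zero. Hence

$$\sum_\alpha\delta(E-E_\alpha)\,w_m^\alpha\,(\cdots)=\gamma_m^{-1}\sum_\kappa\delta(\kappa)\,(\cdots).$$

At fixed $E$, the matrices $\Sigma_m^{L}$ and $\Sigma_m^{R}$ are independent with law $\Lambda_{n_m}$. The average of the right side is the surface integral given by the coarea formula. By (ii), its mass is $\rho_m$, so no weight is lost at the poles of the Schur complements.

Call the normalized law $\mathbb P_0$. The weight $\delta(\kappa)$ involves only $\Sigma_m^{L,R}$. The conditional laws found for the links are the same for every value of these matrices, so this weight leaves them unchanged.

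**Assembly.–** Move to the right from $m$, applying facts 1–3 at each link. By fact 1, $\Sigma_k^R$ is independent of $W_{k+1},W_{k+2},\dots$. By fact 2, in each cell $k>m$ we have, up to normalization,

$$\psi_k=(1+Z_k^2)^{-1/2}v,\qquad \Sigma_k^R\sim\Lambda_{n_k},\tag{A2}$$

with $v$ uniform on the unit sphere. The pair $(\Sigma_k^R,v)$ is independent of the preceding factors. The left side is treated in the same way.

Assigning each factor of (A1) to its own cell gives (5), with

$$A=\frac{\chi_n^2}{n}U,\qquad B=\frac{\chi_n^2}{n}\,X\,\frac n{\chi^2_{n+2}},\qquad O_+=\frac1{U'}\frac n{\chi_{n+2}^2},\qquad O_-=\frac1U\frac n{\chi_{n+2}^2}.\tag{A3}$$

The variable $\chi_n^2$ is shared by $A$ and $B$, and all other chi-square variables are independent. Denote the law (A2) by $\mathbb P_L$, and its mirror image by $\mathbb P_R$.

**Relation between the laws.–** For a given cell,

$$\mathbb P_L=\mathbb P_0/U,\qquad \mathbb P_R=\mathbb P_0/U'=X\,\mathbb P_L .\tag{A4}$$

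To see this, fix $\Sigma^R$ and rotate the graph of $\Sigma^L$ by $e^{\mathrm i\tau}$. This flow preserves $\Lambda_n$ and satisfies $d\Sigma^L/d\tau=1+(\Sigma^L)^2$. At a zero of $\kappa$, therefore, $d\kappa/d\tau=2n/(gU)$.

Thus $\mathbb P_0/U$ is $\pi/n$ times the rate at which the rotating plane meets the graph of $-Z$. There are exactly $n$ meetings per period $\pi$, whatever $\Sigma^R$ is. The flow commutes with rotations of the graph of $-Z$, so the direction of intersection is uniform. This is the law (A2).

All three laws in (A4) are normalized. Hence every factor in (A3) has mean one. ∎

## Appendix B: Fluctuations in one cell

Work under $\mathbb P_L$, with $\Sigma=\Sigma^R$, $Z=\Delta+\Sigma$ and $s=g/2$. Define

$$F=(1+Z^2)^{-1},\qquad Q=F^{1/2}(1+\Sigma^2)F^{1/2},\qquad t=\frac{\operatorname{tr}F}s,\qquad q=\frac{\operatorname{tr}Q}n .$$

Then $U=(n/s)\,v^TFv$ and $X=v^TQv$. Their averages over $v$ are $t$ and $q$, so $\mathbb Et=\mathbb Eq=1$. Put $\zeta=U-t$ and $\nu=\mathbb P_L+\mathbb P_R=(1+X)\mathbb P_L$.

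**Three inputs.–** First, Appendix C proves

$$\nu[(t-1)^2]=\mathbb E[(1+q)(t-1)^2]\le7/s^2 .\tag{B1}$$

Second, (ii) says that $\mathbb Eh(Z)$ is the convolution of $h$ with the unit Cauchy density, evaluated at $\Delta$. With $N_\Delta=(\Delta^2+4)^{-1}$, this gives

$$\mathbb EF=2N_\Delta,\qquad \mathbb EZF^2=2\Delta N_\Delta^2,\qquad \mathbb EF^2=\tfrac12N_\Delta+4N_\Delta^2 .$$

Since $\operatorname{tr}QF=\operatorname{tr}(F-2\Delta ZF^2+\Delta^2F^2)$, we obtain $\mathbb E\operatorname{tr}QF=n/2$ *for every* $\Delta$. This identity is the reason that only $g$ matters.

Third, for a uniform unit vector,

$$\operatorname{Cov}(v^TQv,v^TFv)=\frac{2\,(\operatorname{tr}QF-\operatorname{tr}Q\operatorname{tr}F/n)}{n(n+2)} .$$

The standard moment bounds for quadratic forms give $\mathbb E_vX^2\le3q^2$. Since $0\le F\le1$, they also give $\mathbb E_v\zeta^{2l}\le C(t/s)^l$ for $l\le4$. Consequently,

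$$\mathbb E_R\zeta=\frac{n/s-2\,\mathbb E[qt]}{n+2},\qquad \nu[\zeta^{2l}]\le\frac{C\,\mathbb E[(1+q)t^l]}{s^l}\quad(l=1,2).\tag{B2}$$

**Concentration.–** Let $g\ge1$, and let $\mathcal G_0=\{|U-1|\le\frac12,\ |U'-1|\le\frac12\}$. By (B1) and (B2), both $\nu[(t-1)^2]$ and $\nu[\zeta^4]$ are $O(g^{-2})$. Markov's and Schwarz's inequalities then give

$$\nu[1+|U-1|;\mathcal G_0^c]=O(g^{-2}),\qquad \nu[(U-1)^2]=O(g^{-1}),\qquad \nu[|U-1|^3;\mathcal G_0]=O(g^{-3/2}).$$

The last bound uses $|U-1|^3\le C(|\zeta|^3+(t-1)^2)$ on $\mathcal G_0$. Mirror symmetry gives the same bounds for $U'$.

**The variance.–** On $\mathcal G_0$, we have $X-1=(U-1)-(U'-1)$ up to quadratic terms. By (A4) and mirror symmetry,

$$\mathbb E_L[(X-1)(U-1)]=\mathbb E_RU-1=-\mathbb E_L[(X-1)(U'-1)].$$

Hence $\mathbb E_L[(X-1)^2;\mathcal G_0]=2(\mathbb E_RU-1)+O(g^{-3/2})$.

Now $\mathbb E_RU-1=\mathbb E_R\zeta+\mathbb E_L[(X-1)(t-1)]$. The last term is $O(g^{-3/2})$, by Schwarz's inequality, (B1), and $\mathbb E_L[(X-1)^2/(1+X)]=O(1/g)$. Also, $\mathbb E[qt]=1+O(1/g)$ and $n\ge g$. So (B2) yields

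$$\mathbb E_L[(X-1)^2;\mathcal G_0]=4\Big(\frac1g-\frac1n\Big)+O(g^{-3/2}).$$

Let $\mathcal G$ require in addition that the chi-square factors in (A3) lie in $[\frac12,2]$. Their tails are $O(n^{-2})$, including when weighted by the factors themselves. Each adds $2/n+O(n^{-3/2})$ to the truncated variance, which cancels the term $-4/n$. This proves (7), and the expansion of $a_k$ follows from Taylor's formula. The bounds on $O_\pm$ follow from $\mathbb P_0=U\mathbb P_L$.

**Mixing.–** For $\psi=F^{1/2}v$, we have $\mathbb E\sum_e\psi_e^4\le3\,\mathbb E\operatorname{tr}F/n^2=3s/n^2$, and $|\psi|^2=sU/n$. Therefore $\mathbb E_0\sum_e\phi_e^4\le6/s+\mathbb P_0(\mathcal G_0^c)\le C/g$.

**Small conductance.–** Equation (6) follows from (7) for $g$ above a constant $g_0$. If $n$ is below a constant $n_0$, it follows from the chi-square factors alone.

Otherwise $g<g_0$ and $n>n_0$. By (B1), $s\,\mathbb E[(1+q)t]\le g_0+4$. Put $h=s\zeta$. For $n_0$ large enough, (B2) gives $\mathbb E_Rh\ge\frac12$ and $\nu[h^2]\le C$, while $\mathbb E_Lh=0$. Writing $X-1=(\sqrt X-1)(\sqrt X+1)$, we find

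$$\tfrac14\le(\mathbb E_L[(X-1)h])^2\le4\,(1-\mathbb E_L\sqrt X)\,\nu[h^2].$$

Thus $a_k\le\mathbb E_L\sqrt X\le1-c$. ∎

## Appendix C: The trace bound

Let $G=(Z-\mathrm i)^{-1}$, $M=(\Delta-2\mathrm i)^{-1}$ and $f=\operatorname{tr}(G-M)$. Then $\operatorname{Im}f=s(t-1)$. The resolvent identity reads

$$M-G=M(\Sigma+\mathrm i)G=G(\Sigma+\mathrm i)M .$$

Let $E_{jk}$ be the matrix units. Denote by $\partial_{jk}$ the derivative along

$$\delta\Sigma=(\Sigma-\mathrm i)E_{jk}(\Sigma+\mathrm i)+(\Sigma+\mathrm i)E_{kj}(\Sigma-\mathrm i).$$

These fields are complex combinations of the generators of $U(n)$. Both $G$ and $\Sigma G$ are smooth on the compact manifold of Lagrangian planes. By (i), therefore,

$$\mathbb E\sum_{jk}\partial_{jk}\big\{[(\Sigma+\mathrm i)GM]_{jk}\,\bar f\big\}=0 .$$

Use $(\Sigma+\mathrm i)G=1-M^{-1}G$ and $\delta G=-G\,\delta\Sigma\,G$. With the resolvent identity, this becomes

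$$\mathbb E[\tau|f|^2]=\mathbb E[\sigma\bar f-2\sigma'],$$

where

$$\tau=\operatorname{tr}[M^{-1}G(\Sigma-\mathrm i)],\quad \sigma=\operatorname{tr}[(1+\Sigma^2)G^2],\quad \sigma'=\operatorname{tr}[(1+\Sigma^2)G(M-G)G^{-1}\bar G^2].$$

Both $G$ and $G^{-1}\bar G^2$ equal $F^{1/2}$ times a commuting unitary, and $\|M-G\|\le3/2$. Hence $|\sigma|\le nq$ and $|\sigma'|\le3nq/2$.

Substituting $\Sigma-\mathrm i=G^{-1}-\Delta$ in $\tau$ gives

$$\operatorname{Im}\tau=-2n+2\operatorname{tr}\Delta ZF-\operatorname{tr}\Delta^2F=-n(1+q).$$

Taking imaginary parts, we obtain

$$\mathbb E[(1+q)|f|^2]\le\mathbb E[q(|f|+3)]\le\tfrac12\mathbb E[q|f|^2]+\tfrac72 .$$

Thus $\mathbb E[(1+q)|f|^2]\le7$, which implies (B1). ∎

## Appendix D: The Brownian approximation

We may assume that all $g_k$ in $\mathcal I$ exceed a large constant, since otherwise (12) is trivial. The Brownian intensities also have the form (5). Their factors are lognormal with mean one, and their log-variances are $2/g_k$ for $A_k$ and $O_\pm$, and $4/g_k$ for $B_k$. These factors satisfy (7). We exchange the two sets of factors by Lindeberg's method.

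**Replacement.–** Let $\Phi=\sum_{\mathcal I}f_jp_jI_j/\sum_{\mathcal I}p_jI_j$, with $|f_j|\le1$. As a function of one pair,

$$\Phi=\frac{u_0f'+u_1Af_k+u_2Bf''}{u_0+u_1A+u_2B},\qquad u_i\ge0,\quad\sum u_i=1,\quad|f'|,|f''|\le1 .$$

On $\mathcal G$, the derivatives up to third order are bounded. Each derivative involving $A$ carries a factor $u_1$. Taylor's formula, the unit means, and (7) give

$$\mathbb E_{A,B}\Phi=\Phi(1,1)+\frac2{g_k}\,\partial_B^2\Phi(1,1)+O\Big(\frac{u_1}{g_k}+g_k^{-3/2}\Big).$$

The explicit terms are the same for the exact and the lognormal pair.

Replace each pair independently with probability $\theta$. Then $\partial_\theta\mathbb E\Phi$ is the sum over $k$ of the single-cell differences. On $\mathcal G_k$, the coefficient $u_1$ is at most $C$ times the actual weight of cell $k$. This event has probability at least $1/2$ and is independent of $u_1$. Therefore $\sum_k\mathbb Eu_1\le C$.

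Replacing $O_\pm$ costs $O(1/g_m)$. The total error is thus $O(\eta_0)$, where $\eta_0$ denotes the first two terms of $\eta$.

**Truncation.–** Let $\mathcal Z=\sum_{\mathcal I}p_jI_j$ and $\mathcal Z'=\sum_{\mathcal I^c}p_jI_j$. Restoring the omitted cells changes $\mathbb E\Phi$ by at most $2\,\mathbb E[\mathcal Z'/(\mathcal Z+\mathcal Z')]$. Since $\mathbb E\mathcal Z'=p(\mathcal I^c)$, for any $u>0$,

$$\mathbb E\frac{\mathcal Z'}{\mathcal Z+\mathcal Z'}\le\frac{p(\mathcal I^c)}u+\mathbb E\frac u{u+\mathcal Z}.$$

The last ratio has the form of $\Phi$, with an extra weight $u$ in the starting cell. Its factors can therefore be replaced at a cost $O(\eta_0)$. For Brownian intensities, Jensen's inequality on the cells within unit resistance of $m$ gives $\mathbb E[1/\mathcal Z]\le e^4/p_*$.

Choosing $u=\sqrt{p_*\,p(\mathcal I^c)}$ and taking the supremum over $f$ proves (12). ∎
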